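\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Assumption}[theorem]{Assumption}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\cut}{Cut}

\begin{document}

\title[Optimal robustness of Fr\'echet medians]{Optimal robustness and generic uniqueness of Fr\'echet medians in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For probability measures giving mass at least $\alpha\in(1/2,1)$ to a geodesic ball of radius $\rho$, the largest possible distance from the center to a Fr\'echet median is determined, for all $\alpha$ and $\rho$, over the manifolds with curvature at most $\Delta$ and injectivity radius at least $r\leq\pi/\sqrt\Delta$. In particular, the additional hypothesis in Yang's robustness theorem is removed. For round spheres, the exact dimension-free threshold of robustness is found. Finally, the samples having several medians are shown to lie in countably many Lipschitz hypersurfaces.
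\end{abstract}

\maketitle

\section{Introduction}

Minimizing a sum of distances is a problem which goes back to Fermat, and Fr\'echet \cite{Frechet} turned it into a definition of the median in any metric space. The statistical interest of medians comes from their robustness: in a Euclidean space, a minority of the data cannot carry the median to infinity \cite{Lopuhaa}. The quantitative question is then the following. If a ball $\bar B(a,\rho)$ carries a mass $\alpha>1/2$, how far from $a$ can a median be?

In Riemannian manifolds, the case $\alpha=1$ was treated by Afsari \cite{Afsari} and the general case by Yang \cite{Yang}. The triangle inequality gives the bound $R_*=2\alpha\rho/(2\alpha-1)$. Suppose that the curvature is at most $\Delta$ and that $R_*<r_*:=\min\{\pi/\sqrt\Delta,\inj\}$. Then \cite[Theorem 3.14]{Yang} gives a smaller radius $R_\Delta$, which equals $\alpha\rho/\sqrt{2\alpha-1}$ for $\Delta=0$. When $\Delta>0$, however, that theorem assumes that the medians already lie in $\bar B(a,r_*/2)$, and this is verified only for a part of the parameters. The radius $R_0$ also appears in Minsker's lemma for Hilbert spaces \cite{Minsker}, which was carried over to manifolds in \cite{Lin} and to CAT$(\Delta)$ spaces in \cite{Kim}. For $\Delta>0$, the bound of \cite[Lemma 3.1]{Kim} is $\pi R_0/2$, and the median is assumed to be within $\pi/(2\sqrt\Delta)$ of $a$ and of every data point. The breakdown of spherical medians in parametric models is studied in \cite{He}. As for uniqueness, almost every sample of at least three points has only one median. This is \cite[Theorem 4.15]{Yang} for compact manifolds, and Arnaudon and Miclo \cite{AM} extended it to complete ones.

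Our purpose is to bring these results to an optimal form. Theorem \ref{position} shows that $R_*\leq r_*$ alone confines the medians to $\bar B(a,R_\Delta)$, whatever the sign of $\Delta$. Theorem \ref{exact} completes the answer: the radius $R_\Delta$ is attained, and as soon as $R_*>r_*$ the worst case jumps to $R_*$. The manifolds responsible for this jump are hyperbolic, so one may expect round spheres to behave better. Theorem \ref{sphere} confirms this with an explicit larger threshold for $\rho$. Up to this threshold the estimate holds on spheres of every dimension. Beyond it, in high dimension, the only median can be the antipode of $a$. The threshold for a sphere of one fixed dimension is not determined here. Lastly, Theorem \ref{unique} shows that, for arbitrary weights, the samples with several medians form a set of codimension at least one, and it gives almost sure uniqueness for many laws without density.

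\section{robustness of fr\'echet medians under an upper curvature bound}

For a probability measure $\mu$ with finite first moment on a metric space $(M,d)$, let $f_\mu(x)=\int d(x,p)\mu(dp)$. The global minimum points of $f_\mu$ are the Fr\'echet medians of $\mu$, and $Q_\mu$ is their set. All Riemannian manifolds are connected, complete and of dimension $l\geq2$, and geodesics have unit speed.

Until the end of Section \ref{sec sphere} we fix $1/2<\alpha<1$, $\rho>0$ and $a\in M$. We call $\mu$ \emph{admissible} if $\mu(\bar B(a,\rho))\geq\alpha$, and we put
\[k=\frac{1-\alpha}{\alpha}\in(0,1),\qquad R_*=\frac{2\alpha\rho}{2\alpha-1}=\frac{2\rho}{1-k}.\]
Given $\Delta\in\mathbf R$, let $\mathbb M^l_\Delta$ be the simply connected space of constant curvature $\Delta$, and let $\sn$ solve $\sn''+\Delta\sn=0$, $\sn(0)=0$, $\sn'(0)=1$. We read $\pi/\sqrt\Delta$ as $+\infty$ for $\Delta\leq0$. Whenever it exists, $R_\Delta\in(\rho,\pi/(2\sqrt\Delta))$ is defined by
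\[\sn R_\Delta=\frac{\alpha\sn\rho}{\sqrt{2\alpha-1}}=\frac{\sn\rho}{\sqrt{1-k^2}}.\]

We start from the exclusion principle of \cite[Proposition 3.1 and Theorem 3.2]{Yang}. Write $h_{x,z}(p)=d(x,p)-d(z,p)$.

\begin{proposition}\label{principle}
Let $\mu$ be admissible. If $h_{x,z}>k\,d(x,z)$ on $\bar B(a,\rho)$ for some $z\in M$, then $x\notin Q_\mu$. In particular, $Q_\mu\subset\bar B(a,R_*)$.
\end{proposition}

\begin{proof}
We have $\mu=\alpha\nu+(1-\alpha)\nu'$, where $\nu,\nu'$ are probability measures and $\nu$ is carried by $\bar B(a,\rho)$. Then
\begin{equation}\label{split}
f_\mu(x)-f_\mu(z)=\alpha\Big(\int h_{x,z}\,d\nu+k\int h_{x,z}\,d\nu'\Big).
\end{equation}
This is positive because $h_{x,z}\geq-d(x,z)$ everywhere. For the last assertion, use $h_{x,a}\geq d(x,a)-2\rho$ on $\bar B(a,\rho)$.
\end{proof}

The following condition is in force for the remainder of this section.

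\begin{Assumption}\label{assump}
One of the following holds.

a) $M$ is a Riemannian manifold whose sectional curvatures in $B(a,R_*)$ are at most $\Delta$, and $R_*\leq\min\{\pi/\sqrt\Delta,\inj\}$, where $\inj$ is the least injectivity radius at a point of $\bar B(a,\rho)$.

b) $M$ is a CAT$(\Delta)$ space in the sense of \cite{BH}, and $R_*<\pi/\sqrt\Delta$.
\end{Assumption}

Fix a geodesic $\bar\gamma:\mathbf R\to\mathbb M^2_\Delta$ and put $\bar a=\bar\gamma(0)$. Let $\varphi_{\bar p}(t)$ denote the distance from a point $\bar p\in\mathbb M_\Delta^2$ to $\bar\gamma(t)$. As in \cite{Afsari,Yang}, only triangles of small perimeter will be compared with the model.

\begin{lemma}\label{compare}
Let $\gamma:[0,R]\to M$ be a minimizing geodesic from $a$ to $x$, and let $p\in\bar B(a,\rho)$ satisfy $R+d(a,p)+d(p,x)<2R_*$. Then there is $\bar p\in\bar B(\bar a,\rho)$ such that
\[h_{x,\gamma(u)}(p)\geq\varphi_{\bar p}(R)-\varphi_{\bar p}(u),\qquad 0\leq u\leq R.\]
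\end{lemma}

\begin{proof}
Choose $\bar p$ with $\varphi_{\bar p}(0)=d(p,a)$ and $\varphi_{\bar p}(R)=d(p,x)$. We need $d(p,\gamma(u))\leq\varphi_{\bar p}(u)$, which in case b) is the CAT$(\Delta)$ inequality.

In case a), every triangle with vertices $a,p,\gamma(t)$ has perimeter less than $2R_*$. Hence its sides are shorter than $R_*$ and lie in $B(a,R_*)$. The Hessian comparison theorem therefore applies along the minimizing geodesic from $p$ to $\gamma(t)$. It shows that the smooth function $y(t)=\int_0^{d(p,\gamma(t))}\sn$ satisfies $y''+\Delta y\geq1$. The function $\bar y(t)=\int_0^{\varphi_{\bar p}(t)}\sn$ satisfies the corresponding equality and agrees with $y$ at $0$ and $R$. Since $R<\pi/\sqrt\Delta$, Sturm comparison gives $y\leq\bar y$.
\end{proof}

Points at moderate distance from $a$ are controlled by the angle under which they see the ball, as in \cite{Minsker}.

\begin{lemma}\label{angle}
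For $\rho<t\leq\pi/(2\sqrt\Delta)$,
\[\min_{\bar p\in\bar B(\bar a,\rho)}\varphi_{\bar p}'(t)=\sqrt{1-\sn^2\rho/\sn^2t}.\]
Consequently, whenever $R_\Delta$ exists and $R_\Delta<R\leq\pi/(2\sqrt\Delta)$,
\begin{equation}\label{near}
\varphi_{\bar p}(R)-\varphi_{\bar p}(R_\Delta)>k(R-R_\Delta),\qquad\bar p\in\bar B(\bar a,\rho).
\end{equation}
Neither statement requires Assumption \ref{assump}.
\end{lemma}

\begin{proof}
We have $\varphi_{\bar p}'(t)=\cos\theta$, where $\theta$ is the angle at $\bar\gamma(t)$ between $\bar a$ and $\bar p$. The perpendicular to $\bar\gamma$ at $\bar\gamma(t)$ is at distance $t>\rho$ from $\bar a$, so $\theta$ is acute. The law of sines gives $\sn t\,\sin\theta\leq\sn\rho$, with equality when the geodesic from $\bar\gamma(t)$ is tangent to the ball at $\bar p$. The minimum thus obtained exceeds $k$ for $t>R_\Delta$, and \eqref{near} follows by integration.
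\end{proof}

Distant points require a global argument. The next lemma provides it, and it replaces the explicit minimization of $h_{x,z}$ carried out in \cite{Yang}.

\begin{lemma}\label{concave}
Let $c=R_*/2$ and $\bar p\in\bar B(\bar a,\rho)$. The function
\[\psi(s)=\varphi_{\bar p}(c+s)-\varphi_{\bar p}(c-s)\]
is concave on $[0,c]$, and $\psi(s)>2ks$ for $0<s<c$. Moreover, $R_\Delta$ exists and $R_\Delta<c$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{\bar p}$. For $0<s\leq c$, the bisector of $\bar\gamma(c-s)$ and $\bar\gamma(c+s)$ is the perpendicular to $\bar\gamma$ at $\bar\gamma(c)$. Its distance from $\bar a$ is $c>\rho$, so $\varphi(c+s)>\varphi(c-s)$.

Let $\tau$ be the distance from $\bar p$ to $\bar\gamma(\mathbf R)$, and suppose first that $\tau>0$. The law of sines gives $(1-\varphi'^2)\sn^2\varphi=\sn^2\tau$, whence
\begin{equation}\label{second}
\varphi''=\frac{\sn'\varphi}{\sn\varphi}(1-\varphi'^2)=\chi(\varphi)\sn^2\tau,\qquad\chi:=\frac{\sn'}{\sn^3}.
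\end{equation}
Now $\chi'=-(1+2(\sn')^2)/\sn^4$ is negative on the whole interval $(0,\pi/\sqrt\Delta)$. Hence $\psi''(s)=\varphi''(c+s)-\varphi''(c-s)<0$ for $s>0$. If $\tau=0$, then $\psi$ is concave by continuity in $\bar p$, and $\psi(s)=2s$ near $0$. In both cases $\psi(s)-2ks$ is concave and not identically zero. It vanishes at $0$, and it is nonnegative at $c$ because
\[\psi(c)=\varphi(2c)-\varphi(0)\geq2c-2\rho=2kc.\]
It is therefore positive on $(0,c)$, with a positive derivative at $0$. The latter means that $\varphi_{\bar p}'(c)>k$ for every $\bar p\in\bar B(\bar a,\rho)$. By Lemma \ref{angle}, this says that $\sn\rho/\sqrt{1-k^2}<\sn c$.
\end{proof}

The points at distance exactly $R_*$ are treated separately. The first variation argument below is familiar for Fr\'echet means \cite{LB}.

\begin{lemma}\label{boundary}
If $\mu$ is admissible and $d(a,x)=R_*$, then $x\notin Q_\mu$.
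\end{lemma}

\begin{proof}
Suppose that $x\in Q_\mu$. We have $h_{x,a}\geq R_*-2\rho=kR_*$ on $\bar B(a,\rho)$ and $h_{x,a}\geq-R_*$ everywhere. By \eqref{split}, $a\in Q_\mu$, and these two inequalities are equalities $\nu$-a.e. and $\nu'$-a.e. respectively. In particular, $\nu$-almost every $p$ lies at distance $\rho$ from $a$ on a minimizing geodesic from $a$ to $x$. If this geodesic is unique, as it is in case b), then $\nu=\delta_p$. This gives $f_\mu(x)-f_\mu(p)\geq(2\alpha-1)d(x,p)>0$, a contradiction.

Otherwise we are in case a), and two minimizing geodesics from $a$ to $x$ have initial velocities $v_1\neq v_2$. Neither minimizes beyond $x$, so $h_{x,a}(p)=-R_*$ forces $p=x$. Thus $\nu'=\delta_x$ and $\mu\{a\}=0$. Let $v=(v_1-v_2)/|v_1-v_2|$. By the first variation formula, the limit
\[\lim_{t\downarrow0}\frac{d(\exp_a(tv),p)+d(\exp_a(-tv),p)-2d(a,p)}{t}\]
is nonpositive for all $p\neq a$, and it is at most $-|v_1-v_2|$ for $p=x$. By dominated convergence, $f_\mu(\exp_a(tv))+f_\mu(\exp_a(-tv))<2f_\mu(a)$ for small $t>0$. This contradicts $a\in Q_\mu$.
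\end{proof}

Together, these lemmas give the position estimate.

\begin{theorem}\label{position}
Under Assumption \ref{assump}, every admissible $\mu$ satisfies
\[Q_\mu\subset\bar B(a,R_\Delta)\subset B(a,R_*/2).\]
In particular, for $\Delta>0$,
\[Q_\mu\subset\bar B\bigg(a,\frac1{\sqrt\Delta}\arcsin\frac{\alpha\sin(\sqrt\Delta\rho)}{\sqrt{2\alpha-1}}\bigg).\]
\end{theorem}

\begin{proof}
Let $c=R_*/2$. By Proposition \ref{principle} and Lemma \ref{boundary}, it remains to exclude the points $x$ with $R:=d(a,x)\in(R_\Delta,2c)$. Let $\gamma$ be a minimizing geodesic from $a$ to $x$, and let $p\in\bar B(a,\rho)$.

If $R\leq c$, take $z=\gamma(R_\Delta)$. The triangle $apx$ has perimeter at most $2R+2\rho<4c$. So Lemma \ref{compare} and \eqref{near} give $h_{x,z}(p)>k\,d(x,z)$.

If $R=c+s$ with $0<s<c$, take $z=\gamma(c-s)$, so that $d(x,z)=2s$. When the perimeter of $apx$ is less than $4c$, Lemmas \ref{compare} and \ref{concave} give $h_{x,z}(p)>2ks$. When it is at least $4c$, we have $d(x,p)\geq3c-s-\rho$ and $d(z,p)\leq c-s+\rho$. Hence
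\[h_{x,z}(p)\geq2c-2\rho=2kc>2ks.\]
In each case Proposition \ref{principle} shows that $x\notin Q_\mu$.
\end{proof}

\begin{remark}
Assumption 3.5 of \cite{Yang} implies case a). Hence the hypothesis $Q_\mu\subset\bar B(a,r_*/2)$ of \cite[Theorem 3.14]{Yang} is always satisfied, including in the example of \cite[Remark 3.15]{Yang}, where the sufficient conditions of that paper fail. The value $\alpha=1$, which we have left aside, is covered by \cite{Afsari}.
\end{remark}

\section{optimality of the robustness estimate}

We give two families of examples. The first one uses tangents to the ball. In Euclidean spaces this construction is known, see for instance \cite[Remark 10]{Acharya}. On spheres $f_\mu$ is not convex, and global minimality needs a proof.

\begin{proposition}\label{attained}
If $R_\Delta$ exists, then some admissible measure on $\mathbb M^l_\Delta$ has a median at distance $R_\Delta$ from $a$.
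\end{proposition}

\begin{proof}
Let $d(a,m)=R_\Delta$. In a totally geodesic surface through $a$ and $m$, draw the two tangents from $m$ to $\bar B(a,\rho)$. They touch it at points $p_\pm$, at a common distance $\ell$ from $m$. Put
\[\mu=\frac\alpha2(\delta_{p_+}+\delta_{p_-})+(1-\alpha)\delta_m,\qquad A(z)=\frac{d(z,p_+)+d(z,p_-)}2.\]
By Lemma \ref{angle} and symmetry, $|\grad A(m)|=k$. The point $m$ is a median if
\begin{equation}\label{support}
A(z)\geq\ell-k\,d(z,m)\quad\text{for all }z.
\end{equation}
For $\Delta\leq0$ this follows from the convexity of $A$.

For $\Delta>0$ we rescale to $\Delta=1$. Since $\cos R_1=\cos\rho\cos\ell$, we have $\ell<\pi/2$, so we may suppose that $A=A(z)<\pi/2$. Let $2C=d(p_+,p_-)$, so that $0<C\leq A$. Let $\tau=\tau(z)$ be the distance from $z$ to the great circle through $p_\pm$. Then $\cos d(z,p_\pm)=\cos\tau\cos(\xi\mp C)$ for some $\xi$. With $2B=d(z,p_-)-d(z,p_+)$, addition and subtraction give
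\[\cos A\cos B=\cos\tau\cos\xi\cos C,\qquad\sin A\sin B=\cos\tau\sin\xi\sin C.\]
Therefore
\[\cos^2\tau=\cos^2B\,\frac{\cos^2A}{\cos^2C}+\sin^2B\,\frac{\sin^2A}{\sin^2C}\geq\frac{\cos^2A}{\cos^2C}.\]
This says that $A(z)\geq E(\tau(z))$, where $E(\tau)=\arccos(\cos C\cos\tau)$. Equality holds on the segment joining $m$ to the midpoint of $p_\pm$, so $E(\tau(m))=\ell$ and $|E'(\tau(m))|\leq k$. By \eqref{second}, $E$ is convex on $[0,\pi/2]$. Since $\tau$ is $1$-Lipschitz, \eqref{support} follows.
\end{proof}

The second family imitates a graph with two vertices joined by many edges.

\begin{proposition}\label{hyperbolic}
Let $\Delta\in\mathbf R$, $2\rho<L<R_*$ and $\varepsilon>0$. There are an $l$-dimensional manifold $M$ of constant curvature at most $\Delta$ and injectivity radius at least $L-\varepsilon$, a point $a\in M$ and an admissible $\mu$, such that every median of $\mu$ is at distance at least $L-\varepsilon$ from $a$.
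\end{proposition}

\begin{proof}
The number $\eta=2\alpha\rho-(2\alpha-1)L$ is positive, and we may suppose that $\varepsilon<\eta$. Choose $n\geq2$ with $2\rho/n\leq\varepsilon/2$, and put $\theta=\pi/(2n)$. At a point $a$ of $\mathbb H=\mathbb M^l_{-\kappa^2}$, take unit vectors $v_1,\dots,v_n$ equally spaced in a plane, so that their mutual angles are at least $4\theta$. Let $H_i$ be the hyperplane orthogonal to the ray $\exp_a(tv_i)$ at $t=L/2$. For large $\kappa$ we have $-\kappa^2\leq\Delta$, every point of $H_i$ is seen from $a$ within the angle $\theta$ of $v_i$, and
\begin{equation}\label{tree}
\angle\,xay\geq\theta\quad\Longrightarrow\quad d(x,y)\geq d(a,x)+d(a,y)-\varepsilon/2.
\end{equation}
Indeed, the angle of parallelism at distance $L/2$ tends to $0$, and the law of cosines gives \eqref{tree} with the error $\kappa^{-1}\log(2/\sin^2(\theta/2))$.

Let $P\ni a$ be the closed convex region bounded by the disjoint hyperplanes $H_i$. Let $M=P\cup P'$ be its double, a complete manifold of curvature $-\kappa^2$. Folding does not increase lengths, so $P$ and $P'$ keep their distances in $M$. If $b\in P'$ is the mirror image of $a$, then $d(a,b)=L$, and each $v_i$ starts a minimizing geodesic from $a$ to $b$.

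The complement in $M$ of all the $H_j$ but one unfolds onto an open subset of $\mathbb H$, so it contains no geodesic loop. Every geodesic loop thus meets two of the hyperplanes, and by \eqref{tree} its length is at least $2L-\varepsilon$. As there are no conjugate points, the injectivity radius is at least $L-\varepsilon/2$.

Now put $p_i=\exp_a(\rho v_i)\in P$ and
\[\mu=\frac\alpha n\sum_{i=1}^n\delta_{p_i}+(1-\alpha)\delta_b,\qquad\Phi(x)=\min\{d(x,a)+\rho,\ d(x,b)+L-\rho\}.\]
Given $x\in M$, there is at most one index $i$ such that the image of $x$ in $P$ is seen from $a$ at an angle less than $2\theta$ from $v_i$. (If that image is $a$, we count no such index.) For this index we use $d(x,p_i)\geq\Phi(x)-2\rho$. For all the others we claim that
\[d(x,p_i)\geq\Phi(x)-\varepsilon/2.\]
If $x\in P$, this follows from \eqref{tree}. If not, a minimizing geodesic from $p_i$ to $x$ meets some $H_j$ at a point $y$. For $j\neq i$, \eqref{tree} gives $d(p_i,y)\geq\rho+d(a,y)-\varepsilon/2$. For $j=i$, its analogue at $b$ gives $d(y,x)\geq d(y,b)+d(b,x)-\varepsilon/2$. The claim follows in both cases from the triangle inequality.

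Consequently $f_\mu(x)\geq\alpha\Phi(x)+(1-\alpha)d(x,b)-\varepsilon$, whereas $f_\mu(b)=\alpha(L-\rho)$. If $\Phi(x)=d(x,a)+\rho$, then
\[f_\mu(x)\geq\alpha\rho+(1-\alpha)L-\varepsilon=f_\mu(b)+\eta-\varepsilon>f_\mu(b).\]
Otherwise $f_\mu(x)\geq f_\mu(b)+d(x,b)-\varepsilon$. Hence $Q_\mu\subset\bar B(b,\varepsilon)$.
\end{proof}

The worst case is now known for all values of $\alpha$ and $\rho$.

\begin{theorem}\label{exact}
Let $l\geq2$, $\Delta\in\mathbf R$ and $0<r\leq\pi/\sqrt\Delta$. Consider all $l$-dimensional manifolds with sectional curvatures at most $\Delta$ and injectivity radius at least $r$, all their points $a$, all admissible $\mu$ and all $m\in Q_\mu$. Then
\[\sup d(a,m)=\begin{cases}R_\Delta,&\text{if }R_*\leq r;\\ R_*,&\text{if }R_*>r.\end{cases}\]
\end{theorem}

\begin{proof}
The first case follows from Theorem \ref{position} and Proposition \ref{attained}, since $\mathbb M_\Delta^l$ has injectivity radius $\pi/\sqrt\Delta$. The second follows from Propositions \ref{principle} and \ref{hyperbolic} by letting $L\to R_*$ and $\varepsilon\to0$.
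\end{proof}

\begin{remark}
Since $R_\Delta<R_*/2$, the supremum more than doubles when $R_*$ crosses $r$.
\end{remark}

\section{robustness of fr\'echet medians in spheres}\label{sec sphere}

In this section $M$ is the unit sphere $\mathbb S^l\subset\mathbf R^{l+1}$. To go beyond Theorem \ref{position}, we compare a candidate median with points inside the sphere. For $|z|\leq1$ let
\[G_\mu(z)=\int\arccos\langle z,p\rangle\,\mu(dp),\]
so that $G_\mu=f_\mu$ on $\mathbb S^l$. The integrand is the distance in $\mathbb S^{l+1}$ between $(z,\sqrt{1-|z|^2})$ and $(p,0)$. The following lemma is thus related to Drezner's result \cite{Drezner} that data lying on a great circle have a median on it.

\begin{lemma}\label{maximum}
If $\int p\,\mu(dp)\neq0$, then $G_\mu(z)>\min f_\mu$ whenever $|z|<1$.
\end{lemma}

\begin{proof}
The function $y=\arccos$ satisfies $(1-x^2)y''=xy'$. Hence $G_\mu$, which is continuous on the closed unit ball and smooth inside, solves the elliptic equation
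\[\sum_{i,j}(\delta_{ij}-z_iz_j)\,\partial_i\partial_jG_\mu-\sum_iz_i\,\partial_iG_\mu=0,\qquad|z|<1.\]
It is not constant, since its gradient at $0$ is $-\int p\,\mu(dp)$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, its minimum is attained only on the boundary.
\end{proof}

For $\rho<\pi/2$ and $0\leq u\leq\pi/2$, put
\[D(u)=\arccos(\cos\rho\cos u),\qquad g(u)=D(u)-ku.\]
By \eqref{second}, $D$ is strictly convex, and $D'(u)=\cos\rho\sin u/\sin D(u)$ increases from $0$ to $\cos\rho$. The next lemma supplies the comparison point.

\begin{lemma}\label{pair}
Let $\rho<\pi/2$, $0<u<\pi/2$, $0\leq t\leq u$ and $w=D'(t)/D'(u)$. For a unit vector $e\perp a$, set
\[q=(\cos t)\,a-(\sin t)\,e,\qquad z=(\cos u)\,a+w(\sin u)\,e.\]
Then:

i) $\arccos\langle q,p\rangle+\arccos\langle z,p\rangle\leq D(t)+D(u)$ for all $p\in\bar B(a,\rho)$;

ii) $D'(u)\,(\arccos\langle q,z\rangle-u)\geq D(t)-\rho$.
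\end{lemma}

\begin{proof}
i) Call the two terms on the left $X$ and $Y$. Put $S=D(t)+D(u)<\pi$, $\lambda=\sin D(u)$ and $\lambda'=\sin D(t)$. The choice of $w$ gives $\lambda q+\lambda'z=(\sin S/\cos\rho)\,a$. Since $\langle a,p\rangle\geq\cos\rho$,
\[0<\sin S\leq\lambda\cos X+\lambda'\cos Y\leq|\lambda\exp(iX)+\lambda'\exp(-iY)|.\]
Squaring and using the identity $\sin^2S=\lambda^2+\lambda'^2+2\lambda\lambda'\cos S$, we obtain $\cos(X+Y)\geq\cos S$. So $X+Y$ avoids the interval $(S,2\pi-S)$ on the connected set $\bar B(a,\rho)$. At $p=a$ it equals $t+u\leq S$, hence it is at most $S$ throughout.

ii) Let $\beta=\arcsin(w\sin t)\in[0,t]$. Then
\[\langle q,z\rangle=\cos u\cos t-\sin u\sin\beta\leq\cos(u+\beta),\]
so it suffices to prove that $D'(u)\beta\geq D(t)-\rho$. From $\sin^2D(t)=\sin^2t+\cos^2t\sin^2\rho$ we get
\begin{align*}
\sin(D(t)-\rho)&=\frac{\cos\rho\sin^2t}{\sin D(t)+\cos t\sin\rho}\\
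&\leq D'(t)\sin t=D'(u)\sin\beta\leq\sin(D'(u)\beta).
\end{align*}
Both $D(t)-\rho$ and $D'(u)\beta$ lie in $[0,\pi/2]$, and ii) follows.
\end{proof}

We can now define the threshold. The function $\Psi(\rho)=\rho+\min_{[0,\pi/2]}g$ is continuous and strictly increasing, and $\Psi(0+)=0$. When $\cos\rho=k$, the function $g$ is strictly decreasing, so that
\[\Psi(\rho)=g(0)+g(\pi/2)>2g(\pi/2)=(1-k)\pi.\]
Hence $\Psi(\rho_\alpha)=(1-k)\pi$ for a unique $\rho_\alpha\in(0,\arccos k)$.

For $\cos\rho>k$, the minimum of $g$ is attained at the point $u_*\in(0,\pi/2)$ where $D'(u_*)=k$. The identity $(1-D'^2)\sin^2D=\sin^2\rho$ gives $D(u_*)=R_1$ and $\sin u_*=k\tan\rho/\sqrt{1-k^2}$. Thus $\rho_\alpha$ is the root of
\[\alpha\rho+\alpha\arcsin\frac{\alpha\sin\rho}{\sqrt{2\alpha-1}}-(1-\alpha)\arcsin\frac{(1-\alpha)\tan\rho}{\sqrt{2\alpha-1}}=(2\alpha-1)\pi.\]

\begin{theorem}\label{sphere}
i) If $\rho\leq\rho_\alpha$, then for every $l\geq2$ and every admissible $\mu$ on $\mathbb S^l$,
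\[Q_\mu\subset\bar B\bigg(a,\arcsin\frac{\alpha\sin\rho}{\sqrt{2\alpha-1}}\bigg),\]
and this radius is optimal in each dimension.

ii) If $\rho>\rho_\alpha$, then for all sufficiently large $l$ there is an admissible $\mu$ on $\mathbb S^l$ with $Q_\mu=\{-a\}$.
\end{theorem}

\begin{proof}
i) Optimality is Proposition \ref{attained}. The points $x$ with $R_1<d(a,x)\leq\pi/2$ are excluded by \eqref{near} and Proposition \ref{principle}, because any three points lie on a great $2$-sphere. So let $d(a,x)>\pi/2$, and write $q=-x=(\cos t)\,a-(\sin t)\,e$ with $0\leq t<\pi/2$. Take $u=\max\{t,u_*\}$ and $z$ as in Lemma \ref{pair}. On $\bar B(a,\rho)$, part i) of that lemma gives
\[\arccos\langle z,p\rangle-d(x,p)\leq D(t)+D(u)-\pi.\]
On the whole sphere, the triangle inequality of $\mathbb S^{l+1}$ bounds the same difference by $\pi-\arccos\langle q,z\rangle$. Splitting $\mu$ as in \eqref{split}, we find
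\begin{equation}\label{gain}
\frac{G_\mu(z)-f_\mu(x)}\alpha\leq D(t)+D(u)-k\arccos\langle q,z\rangle-(1-k)\pi.
\end{equation}

If $t\geq u_*$, then $z\in\mathbb S^l$ and the right side is $2g(t)-2g(\pi/2)<0$. Hence $x\notin Q_\mu$.

If $t<u_*$, then $|z|<1$ and $D'(u)=k$. By Lemma \ref{pair} ii), the right side of \eqref{gain} is at most $\rho+g(u_*)-(1-k)\pi\leq0$. Lemma \ref{maximum} applies, since $\int\langle a,p\rangle\mu(dp)\geq\alpha(\cos\rho-k)>0$. Hence $f_\mu(x)\geq G_\mu(z)>\min f_\mu$.

ii) After decreasing $\rho$ we may suppose that $\rho_\alpha<\rho<\arccos k$. Let $\nu$ be uniform on $\partial B(a,\rho)$ and $\mu=\alpha\nu+(1-\alpha)\delta_{-a}$. Then $f_\mu(-a)=\alpha(\pi-\rho)$. For $u=d(a,x)\leq\pi/2$ we have $f_\mu(x)=\alpha(F_l(u)-ku+k\pi)$, where
\[F_l(u)=\mathbf E\arccos(\cos\rho\cos u+\xi\sin\rho\sin u)\]
and $\xi$ is a coordinate of a uniform point of $\mathbb S^{l-1}$. As $\mathbf E\xi^2=1/l$, the functions $F_l$ converge uniformly to $D$. So for large $l$, on the whole hemisphere $u\leq\pi/2$,
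\[f_\mu(x)-f_\mu(-a)\geq\alpha\big(\Psi(\rho)-(1-k)\pi\big)-o(1)>0.\]

To treat the other hemisphere, let $0<u<\pi/2$. Lemma \ref{pair} i) with $t=u$ gives $F_l(u)\leq D(u)$. Moreover $g(\pi/2)<\Psi(\rho)/2\leq g(0)$, so $g(u)<g(0)$ by convexity. It follows that $f_\mu(x)<f_\mu(a)$. Since $f_\mu(x)+f_\mu(-x)=\pi$, this means $f_\mu(-x)>f_\mu(-a)$.
\end{proof}

\begin{remark}
As $\Psi(\rho)<2\rho$, the number $\rho_\alpha$ is always larger than the general threshold $(1-k)\pi/2$. Take for instance $\alpha=3/4$. The sufficient conditions of \cite{Yang} cover $\sin\rho\leq2\cos^2\rho$, that is, $\rho\leq0.895\ldots$ Theorem \ref{position} covers $\rho\leq\pi/3=1.047\ldots$, and $\rho_{3/4}=\arctan2=1.107\ldots$
\end{remark}

\section{uniqueness of fr\'echet sample medians in complete riemannian manifolds}

Let $M$ be a Riemannian manifold, $N\geq3$, and let $w_1,\dots,w_N$ be positive weights of sum $1$. For $\mathbf x=(x_1,\dots,x_N)\in M^N$, denote by $V(\mathbf x)$ the minimum of $\sum_jw_jd(\cdot,x_j)$ and by $Q(\mathbf x)$ the set of its minimum points. A subset of a manifold is called \emph{thin} if it is covered by countably many Lipschitz hypersurfaces, that is, graphs of real Lipschitz functions in charts.

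As in \cite{Yang,AM}, different medians will be distinguished by differentiating with respect to the data. We do this with supergradients, which makes Sard's theorem and the removal of cut loci unnecessary. Recall that $\xi$ is a supergradient of $W$ at $x$ if, in a chart, $W(y)\leq W(x)+\xi\cdot(y-x)+o(|y-x|)$. The first lemma is classical (compare \cite{Zajicek}), and we include its proof.

\begin{lemma}\label{thin}
For any real function $W$ on a manifold, the points where $W$ has two distinct supergradients form a thin set.
\end{lemma}

\begin{proof}
We work in a chart. For rational vectors $\xi\neq\xi'$ and $n\geq1$, consider the set of points $x$ such that
\[W(y)-W(x)\leq\min\{\xi\cdot(y-x),\,\xi'\cdot(y-x)\}+\tfrac14|\xi-\xi'||y-x|\]
whenever $|y-x|<1/n$. These countably many sets cover the points in question. If $x,y$ lie in one of them and $|y-x|<1/n$, adding their inequalities gives $|(\xi-\xi')\cdot(y-x)|\leq\frac12|\xi-\xi'||y-x|$. So each set is locally contained in a Lipschitz graph over $(\xi-\xi')^\perp$.
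\end{proof}

Let $S_i$ be the set of $\mathbf x$ such that two minimizing geodesics with different initial velocities join $x_i$ to points of $Q(\mathbf x)\setminus\{x_i\}$. It is $\sigma$-compact, as one sees by bounding from below the two lengths and the angle between the velocities.

\begin{lemma}\label{Si}
$S_i$ is thin in $M^N$. For any fixed $(x_j)_{j\neq i}$, its section in the variable $x_i$ is thin in $M$.
\end{lemma}

\begin{proof}
If a minimizing geodesic $\gamma$ of length $L>0$ joins $x$ to $y$, then by the first variation formula $(-\dot\gamma(0),\dot\gamma(L))$ is a supergradient of $d$ at $(x,y)$. Let $v$ be the initial velocity of a minimizing geodesic from $x_i$ to a median $m\neq x_i$. We have $V(\mathbf y)\leq\sum_jw_jd(m,y_j)$, with equality at $\mathbf x$. Hence $-w_iv$ is a supergradient of $V$ in its $i$-th variable, and Lemma \ref{thin} gives the assertion on sections.

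For the other assertion we may suppose that the $x_j$ are distinct, since the diagonals are thin. If $m$ is not a data point, the same majorant yields a supergradient of $V$ on $M^N$ with $i$-th component $-w_iv$. If $m=x_h$, so does the majorant $\sum_{j\neq h}w_jd(y_h,y_j)$. Lemma \ref{thin} applies again.
\end{proof}

For $\{i,j,h\}=\{1,2,3\}$, let $C_h$ be the set of $\mathbf x$ such that $x_j\notin\{x_i\}\cup\cut(x_i)$ and $x_h$ lies on the complete geodesic extending the minimizing segment from $x_i$ to $x_j$. This set is an immersed submanifold of codimension $l-1\geq1$, and its nonempty sections in the variable $x_h$ are geodesics. So $C_h$ and these sections are thin.

\begin{lemma}\label{collinear}
Suppose that $x_1,x_2,x_3$ are distinct and $\mathbf x\notin S_1\cup S_2\cup S_3$. If $Q(\mathbf x)$ contains two points $m\neq m'$, then $\mathbf x\in C_1\cup C_2\cup C_3$.
\end{lemma}

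\begin{proof}
For each $i\leq3$, either $x_i\in\{m,m'\}$ or the minimizing geodesics from $x_i$ to $m$ and $m'$ start in the same direction. In both cases $d(x_i,m')-d(x_i,m)=\pm d(m,m')$. Two indices $i,j$ have the same sign. We may take it to be $+$, with $d(x_i,m)\geq d(x_j,m)$. As $x_i\neq x_j$, we have $x_i\neq m$, so $m$ is interior to a minimizing geodesic from $x_i$ to $m'$. The minimizing geodesic from $m$ to $m'$ is therefore unique, and its complete extension contains $x_1,x_2,x_3$. On this extension $x_j$ is interior to the minimizing segment from $x_i$ to $m'$. Hence $x_j\notin\cut(x_i)$, and $\mathbf x\in C_h$ for the third index $h$.
\end{proof}

The uniqueness theorem follows at once.

\begin{theorem}\label{unique}
i) The set of $\mathbf x\in M^N$ having more than one median is thin. In particular, its Hausdorff dimension is at most $Nl-1$.

ii) Let $(X_1,\dots,X_N)$ be a random sample. Suppose that, for $i=1,2,3$, the conditional law of $X_i$ given the other points almost surely vanishes on all Lipschitz hypersurfaces. Then the sample median is almost surely unique.
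\end{theorem}

\begin{proof}
By Lemma \ref{collinear}, the set in i) is covered by the Borel sets $S_i$, $C_i$ and $\{x_i=x_j\}$, where $i,j\leq3$ and $i\neq j$. Each of them is thin, which gives i). Each also has thin sections in one of the first three variables, which gives ii) by conditioning.
\end{proof}

\begin{remark}
The dimension $Nl-1$ can occur. Take $N=3$, equal weights, and three equally spaced points on a closed geodesic of the flat cylinder $\mathbb S^1\times\mathbf R^{l-1}$. The medians are exactly these three points. Near each of them, the sum of the distances to the other two has a gradient of norm less than $1$. So the medians of all nearby samples are data points. The nearby samples with $d(x_1,x_3)=d(x_2,x_3)>d(x_1,x_2)$ form a hypersurface, and each of them has the two medians $x_1$ and $x_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Acharya} A. Acharya, K. W. Pan and B. Verkhovsky, \emph{RoPoLL: Robust panel of LLM judges}, arXiv:2606.30931.

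\bibitem{Afsari} B. Afsari, \emph{Riemannian $L^p$ center of mass: existence, uniqueness, and convexity}, Proc. Amer. Math. Soc. 139 (2011), 655--673.

\bibitem{AM} M. Arnaudon and L. Miclo, \emph{Means in complete manifolds: uniqueness and approximation}, ESAIM Probab. Stat. 18 (2014), 185--206.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Drezner} Z. Drezner, \emph{On location dominance on spherical surfaces}, Oper. Res. 29 (1981), 1218--1219.

\bibitem{Frechet} M. Fr\'echet, \emph{Les \'el\'ements al\'eatoires de nature quelconque dans un espace distanci\'e}, Ann. Inst. H. Poincar\'e 10 (1948), 215--310.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{He} X. He and D. G. Simpson, \emph{Robust direction estimation}, Ann. Statist. 20 (1992), 351--369.

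\bibitem{Kim} J. Kim, J. Park and A. Bhattacharya, \emph{Robust estimation in metric spaces: achieving exponential concentration with a Fr\'echet median}, AISTATS 2025, arXiv:2504.14161.

\bibitem{LB} H. Le and D. Barden, \emph{On the measure of the cut locus of a Fr\'echet mean}, Bull. Lond. Math. Soc. 46 (2014), 698--708.

\bibitem{Lin} L. Lin, D. Lazar, B. Sarpabayeva and D. B. Dunson, \emph{Robust optimization and inference on manifolds}, arXiv:2006.06843.

\bibitem{Lopuhaa} H. P. Lopuha\"a and P. J. Rousseeuw, \emph{Breakdown points of affine equivariant estimators of multivariate location and covariance matrices}, Ann. Statist. 19 (1991), 229--248.

\bibitem{Minsker} S. Minsker, \emph{Geometric median and robust estimation in Banach spaces}, Bernoulli 21 (2015), 2308--2335.

\bibitem{Yang} L. Yang, \emph{Some properties of Fr\'echet medians in Riemannian manifolds}, arXiv:1110.3899.

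\bibitem{Zajicek} L. Zaj\'{\i}\v{c}ek, \emph{On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. 29 (1979), 340--348.

\end{thebibliography}

\end{document}
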